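# The sharp interface limit of a stochastic Cahn–Hilliard model for tumor growth with white-in-time transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Cahn–Hilliard equation for tumor growth in two and three dimensions with chemotaxis, interfacial proliferation and Stratonovich transport noise. The noise is white in time, and its strength does not depend on the interface width. We prove that, as the width tends to zero, the solutions converge in probability, with a rate, to a stochastic Mullins–Sekerka flow for as long as that flow is smooth. No symmetry is assumed. We also construct the limit flow for short times, and we deduce that the noise can only accelerate the growth of an initially spherical tumor.

## 1 Introduction

Real tumors have irregular outlines, which deterministic diffuse-interface models do not always reproduce. Fritz and Scarpa [12] therefore added Wiener noise to a Cahn–Hilliard tumor model and developed its solution theory. In their simulations the noise in the tumor equation acts only in the layer between tumor and healthy tissue. The tumors then lose their circular shape and grow faster on average. Both observations concern the motion of an interface, so one would like to know which law the interface obeys when the layer is thin.

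### 1.1 Deterministic model

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$. Let $\phi=1$ denote tumor and $\phi=-1$ healthy tissue. On the time scale at which surface tension moves the interface, the phase equation is
$$\partial_t\phi=\Delta\mu+S+\varepsilon^{-1}Pf(\phi),\qquad \mu=-\varepsilon\Delta\phi+\varepsilon^{-1}\Psi'(\phi),\qquad \Psi(s)=\tfrac12(1-s^2)^2 .$$
Its energy is $\mathcal E_\varepsilon(\phi)=\int\frac\varepsilon2|\nabla\phi|^2+\varepsilon^{-1}\Psi(\phi)$. Given a nutrient $\sigma$, the choices $S=-c_1\Delta\sigma$ and $P=c_2\sigma-c_3$ describe chemotaxis, proliferation and apoptosis as in [12].

Without sources, Alikakos, Bates and Chen [1] proved convergence to the Mullins–Sekerka flow as $\varepsilon\to0$, and Chen [7] obtained global varifold limits. Deterministic tumor models are treated in [10, 19].

### 1.2 Stochastic model

We consider
$$d\phi+\sum_{i=1}^m\xi_i\cdot\nabla\phi\circ dB_i=\big[\Delta\mu+S+\varepsilon^{-1}Pf(\phi)\big]dt,\tag{1.1}$$
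where the $B_i$ are independent Brownian motions and the $\xi_i$ are divergence-free vector fields. This noise moves the layer and leaves the pure phases untouched.

The expected limit is a tumor region $E_t$ with boundary $\Gamma_t$, outer normal $n$, mean curvature $H$ (positive for balls) and normal velocity $V$, such that
$$\begin{gathered}-\Delta\mu=S\ \text{ in }\mathbb T\setminus\Gamma_t,\qquad \mu=\tfrac23H\ \text{ on }\Gamma_t,\\ V\,dt=\tfrac12\big([\partial_n\mu]+c_fP\big)dt+\sum_i\xi_i\cdot n\circ dB_i .\end{gathered}\tag{1.2}$$
Here $[\cdot]$ is the outer minus the inner value, and $c_f=\int_{\mathbb R} f(\tanh z)\,dz$. Without sources, Feng, Li and Zhang [11] linked such an equation formally to the stochastic Hele-Shaw flow.

The rigorous results known to us require a noise that either vanishes or is smoothed in time.

- For additive noise of size $\varepsilon^s$, the limit is deterministic when $s$ is large [3, 4], and also, in the varifold sense, when $s>1/2$ [23].
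- Yang and Zhu [23] obtained a stochastic limit for time-smoothed additive noise and identified it in the radial case.
- For the Allen–Cahn equation, see [13, 22], and [20] for tightness under transport noise.

### 1.3 Goals, novelties, and structure of the paper

We prove that (1.1) converges to (1.2). To our knowledge, this is the first derivation of a stochastic Mullins–Sekerka flow from a Cahn–Hilliard equation driven by white-in-time noise, and the first without radial symmetry.

As in [1], we construct an approximate solution and prove that it is stable. The noise obstructs both parts of this scheme.

- Matched asymptotic expansions need time derivatives of the data, which do not exist here. We replace them by an iteration between a fast and a slow linear problem, which loses only derivatives tangent to the interface.
- The layer relaxes in time $\varepsilon^3$, so the noise distorts its profile by $\varepsilon^{3/2}$. The spectral estimate of [6] tolerates only $\varepsilon^2$, and the linearized operator acquires an indefinite term of size $\varepsilon^{-1/2}$. We show that this term is a time derivative and remove it by modifying the norm.

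The transformation by the stochastic flow is taken from [20]. Correcting the interface order by order is in the spirit of [5], and modifying a functional to cancel an oscillating term is a standard device of averaging theory.

The result has limits. The nutrient is a prescribed random field, the mobility is constant, and $f$ vanishes near the pure phases. Additive noise, and the Nemytskii noise of [12], are not covered.

Section 2 collects the tools. Section 3 contains the theorems and their proofs. Section 4 concerns the tumor volume.

## 2 Mathematical notation and preliminaries

### 2.1 Functional analysis

Write $\Sigma=\Gamma_0$. Let $r$ be a smooth function, positive exactly in $E_0$, that equals the signed distance to $\Sigma$ on a collar $\{|r|<r_0\}\cong\Sigma\times(-r_0,r_0)$. Points of the collar are written $(y,r)$.

Let $g_e$ be the Euclidean metric, and let $g_*$ be a fixed metric equal to $dy^2+dr^2$ on the collar. Unless another measure is shown, integrals refer to $g_*$. We write $\|\cdot\|$ for $L^2$ norms, $\|\cdot\|_{-1}$ for the $H^{-1}(\mathbb T)$ norm, and
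$$\|u\|_\varepsilon^2=\varepsilon\|\nabla u\|^2+\varepsilon^{-1}\|u\|^2 .$$
We use three known facts.

- **(F1)** [8] Let $T$ be a bounded positive self-adjoint operator on a Hilbert space, and let $1<\ell<\infty$. The solution of $T\dot\nu+\nu=F$, $\nu(0)=0$, satisfies $\|\nu\|_{L^\ell_t}\le C_\ell\|F\|_{L^\ell_t}$, where $C_\ell$ depends only on $\ell$.
- **(F2)** [21] The Dirichlet-to-Neumann map of a smooth compact Riemannian manifold with boundary is a classical pseudodifferential operator of order one with principal symbol $|\xi|$.
- **(F3)** [18, Ch. 8] Let $D\subset X$ be densely embedded Banach spaces. Let $F(t,u)\in X$ be smooth in $u$ near $0\in D$ and, together with its $u$-derivatives, Hölder continuous in $t$. If $F_u(0,0)$ generates an analytic semigroup with domain $D$, then $\dot u=F(t,u)$, $u(0)=0$, has a local solution in $C([0,t_0];D)\cap C^1([0,t_0];X)$. It is obtained by contraction, $t_0$ is controlled by the bounds on $F$, and the solution depends smoothly on parameters.

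### 2.2 Stochastic calculus

The filtration satisfies the usual conditions. The flow $X_t$ of $dX=\sum_i\xi_i(X)\circ dB_i$ consists of volume-preserving diffeomorphisms, and by [16],
$$\mathbb E\|X_t-X_s\|_{C^k}^\ell\le C_{k,\ell}|t-s|^{\ell/2}.\tag{2.1}$$
By the Itô–Wentzell formula [15], composition with $X_t$ turns $d\phi+\sum_i\xi_i\cdot\nabla\phi\circ dB_i$ into an ordinary time derivative.

Let $\bar e$ be the Euclidean mean of $e$, and put $Ge=(-\Delta)^{-1}(e-\bar e)$. We use Itô's formula [14] for $\frac12\int e\,Ge\,dx$. With $D_i=\xi_i\cdot\nabla$, the transport noise contributes the drift
$$\tfrac14\sum_i\int e\,[[G,D_i],D_i]e\,dx,$$
which is bounded by $C\|e\|_{-1}^2$ because the double commutator has order $-2$. The noise does not change $\bar e$.

## 3 Mathematical analysis of the sharp interface limit

**Assumption 3.1.**

- **(A1)** The fields $\xi_i$ are smooth and divergence free.
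- **(A2)** $f\in C_c^\infty((-1,1))$.
- **(A3)** $S$ and $P$ are adapted and deterministic at $t=0$. For some $\alpha>0$, their paths lie in $C^\alpha_{\rm loc}([0,\infty);C^k(\mathbb T))$ for every $k$.
- **(A4)** $E_0$ is a smooth open set with nonempty boundary, and the deterministic initial data satisfy
$$\big\|\phi_0^\varepsilon-\tanh(r/\varepsilon)-\tfrac\varepsilon6\chi_0(r)H(y)\big\|_{-1}\le\varepsilon^{K_0}.$$
Here $\chi_0$ is a cutoff in the collar equal to $1$ for $|r|\le r_0/2$, and $K_0$ is an absolute constant fixed in Step 5.

Assumption (A3) allows the nutrient to be driven by its own noise. The data in (A4) are explicit, and no higher-order preparation is needed.

**Definition 3.2.** A solution of (1.1) is an adapted process with paths in $C_tH^{-1}\cap L^2_tH^1\cap L^4_tL^4$ that satisfies the Itô form of (1.1) in distributions.

For fixed $\varepsilon$, existence and uniqueness follow in the standard way from Galerkin approximation and local monotonicity in $H^{-1}$ [17].

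**Definition 3.3.** Let $\tau$ be a bounded stopping time. A smooth solution of (1.2) on $[0,\tau]$ is a family $E_t=X_t\Xi_t(E_0)$ with the following properties. The $\Xi_t$ are adapted diffeomorphisms with $\Xi_0=\mathrm{id}$ and paths in $C^1([0,\tau];C^k)$ for all $k$. At each point $X_t\Xi_t(y)$, $y\in\Sigma$,
$$n\cdot(DX_t\,\dot\Xi_t)=\tfrac12([\partial_n\mu]+c_fP),$$
where $\mu$ solves the first line of (1.2).

**Theorem 3.4 (Sharp interface limit).** *Let Assumption 3.1 hold. Let $E_t$ be any smooth solution of (1.2) on $[0,\tau]$, and put $\phi^0=2\cdot\mathbf 1_{E_t}-1$. Then*
$$\varepsilon^{-1/4}\sup_{t\le\tau}\|\phi^\varepsilon-\phi^0\|_{-1}+\varepsilon^{-1/8}\|\phi^\varepsilon-\phi^0\|_{L^2((0,\tau)\times\mathbb T)}$$
*is bounded in probability as $\varepsilon\to0$. Moreover,*
$$\int_0^\tau\big|\mathcal E_\varepsilon(\phi^\varepsilon)-\tfrac43|\Gamma_t|\big|\,dt\to0\quad\text{in probability.}$$

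**Theorem 3.5 (Well-posedness of the limit).** *Under Assumption 3.1, there is a smooth solution of (1.2) up to an almost surely positive stopping time. Two smooth solutions agree as long as both exist.*

The proof of Theorem 3.4 has five steps.

**Step 1** removes the noise and flattens the interface.

**Step 2** solves the two linear problems.

**Step 3** constructs approximate solutions of arbitrary accuracy.

**Step 4** analyzes the linearized operator.

**Step 5** proves stability and concludes.

Throughout, $\varepsilon$ is small, and $c,C$ are deterministic constants independent of $\varepsilon$.

### 3.1 Step 1: localization and moving frames

**Localization.** Put $g=(X\Xi)^*g_e$ and $b=-(D\Xi)^{-1}\dot\Xi$, and set $X_t=\Xi_t=\mathrm{id}$ for $t<0$. Let $\bar g_t$ and $\hat g_t$ be the averages of $g$ over $[t-\varepsilon^{3/2},t]$ and $[t-\varepsilon^3,t]$, respectively.

Fix $\delta>0$. There is a stopping time $\tau_\varepsilon\le\tau$ with $\mathbb P(\tau_\varepsilon<\tau)\le\delta$ such that the following quantities have deterministic bounds on $[0,\tau_\varepsilon]$, for all $k$ and all finite $\ell$:

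- the norms of $X^{\pm1}$ in $C^{1/3}_tC^k$, of $\Xi^{\pm1}$ in $C^1_tC^k$, and of $S,P$ in $C_tC^k$;
- for $s_0\in\{\varepsilon^{3/2},\varepsilon^3\}$, the $L^\ell_t$ norm of
$$s_0^{-1/2}\Big(\|X_t-X_{t-s_0}\|_{C^k}+s_0^{-1}\int_0^{s_0}\|X_t-X_{t-s}\|_{C^k}ds\Big).$$

Indeed, enumerate these quantities and stop when the $i$-th one reaches a level that it attains with probability at most $2^{-i}\delta$. By (2.1) the levels can be chosen independently of $\varepsilon$. Steps 1–4 are pathwise on $[0,\tau_\varepsilon]$.

For a smooth object $u$, we write $u=O(a)$ if $\|u\|_{L^\ell_tC^k}\le C_{k,\ell}\,a$ for all $k$ and all $\ell<\infty$. We write $O_\infty(a)$ if this holds with $\ell=\infty$. Then
$$\begin{gathered}g-\bar g=O(\varepsilon^{3/4}),\quad\dot{\bar g}=O(\varepsilon^{-3/4}),\quad g-\hat g=O(\varepsilon^{3/2}),\quad\dot{\hat g}=O(\varepsilon^{-3/2}),\\ g-\bar g=O_\infty(\varepsilon^{1/2}),\qquad g-\hat g=O_\infty(\varepsilon^{1/2}).\end{gathered}\tag{3.1}$$
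The inequality $|u(t)|^\ell\le|u(0)|^\ell+\ell\|u\|_{L^\ell_t}^{\ell-1}\|\dot u\|_{L^\ell_t}$, with $\ell$ large, gives
$$u(0),\,u=O(a),\ \ \dot u=O(\varepsilon^{-C}a)\quad\Longrightarrow\quad u=O_\infty(\varepsilon^{-1/6}a).\tag{3.2}$$

**Frames.** For small $h:\Sigma\to\mathbb R$, let $\Sigma_h=\{r=h(y)\}$, and let $\bar n$ be its $\bar g$-unit normal pointing towards larger $r$. There are $r_1\le r_0/10$ and diffeomorphisms $\Phi=\Phi(\bar g,h)$ of $\mathbb T$, with $\Phi(g_e,0)=\mathrm{id}$, such that
$$\Phi(y,r)=\exp^{\bar g}_{(y,h(y))}(r\bar n)\qquad\text{for }|r|\le4r_1 .$$
To construct $\Phi$, take these normal coordinates along the segment from $(g_e,0)$ to $(\bar g,h)$, cut off their velocity field, and integrate it. Thus $\Phi$ depends smoothly on $(\bar g,h)$, with bounds on bounded subsets of $C^\infty$.

Put $\gamma=\Phi^*g$, $\bar\gamma=\Phi^*\bar g$ and $\hat\gamma=\Phi^*\hat g$. For $|r|\le4r_1$ we have $\bar\gamma=dr^2+\bar\gamma_r$. Composition with $\Theta=X\Xi\Phi$ turns (1.1) into
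$$\partial_tW+\beta\cdot\nabla W=\Delta_\gamma\mu+S+\varepsilon^{-1}Pf(W),\qquad\beta=(D\Phi)^{-1}(b\circ\Phi-\dot\Phi).$$
Here $S$ and $P$ are composed with $\Theta$, and $\mu=\mu[W]=-\varepsilon\Delta_\gamma W+\varepsilon^{-1}\Psi'(W)$. We set
$$\omega=\bar g(\partial_r,\bar n)>0,\qquad v=\beta^r|_\Sigma=\bar g(b,\bar n)-\omega\dot h,\qquad\lambda=-\tfrac23\Delta_{\bar\gamma}r|_\Sigma .$$
Let $\gamma_0$ be $\gamma$ for $h=0$, and put $j=(dV_{\gamma_0}/dV_{g_*})^{-1/2}$. Since $X$ preserves volume, $\partial_tj=O(\varepsilon^{-3/4})$.

**Profile.** Let $q=\tanh$, $z=r/\varepsilon$ and $\mathcal L=-\partial_z^2+\Psi''(q)$. Then
$$\mathcal Lq'=0,\qquad\mathcal L\tfrac14=1-\tfrac32q',\qquad\mathcal L(zq')=-2q'',\qquad\mathcal L\ge3\ \text{ on }\{q'\}^\perp .\tag{3.3}$$
Let $Q$ be $q(z)$, cut off so that it is odd, nondecreasing, and equal to $\pm1$ for $\pm r\ge r_1$. The cutoff causes exponentially small errors, which we absorb without comment.

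Put $p=\varepsilon\partial_rQ$ and $\varpi=e^{-|z|}$. We write $u\perp p$ if $\int up\,dr=0$ for almost every $y$, and we denote by $\Pi$ the $L^2$ projection onto such functions.

**Conormal norms.** Fix a finite family of vector fields $Z$ of two kinds:

- fields spanning $T\Sigma$, independent of $r$ for $|r|\le4r_1$;
- fields vanishing for $|r|\le2r_1$ and spanning all directions for $|r|\ge3r_1$.

They annihilate $Q$ and $p$, and they commute with $\Pi$. For a space $Y$ of functions on $\mathbb T$, we say that $u=O(a)$ *in* $Y$ if $\|Z^\alpha u\|_{L^\ell_tY}\le C_{\alpha,\ell}\,a$ for all $\alpha$ and all $\ell<\infty$.

By Sobolev embedding in $y$, such a bound in $H^1$ implies one in $L^\infty$, and a bound in $L^2$ implies one in $L^\infty_yL^2_r$. We also use $L^2_yL^1_r\subset H^{-1}$ in the collar. Finally, if $|\psi(r)|\le C\varpi$ and $k$ is a smooth function, integration in $r$ gives
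$$\Big\|k\,\varepsilon^{-1}\psi-k\Big(\varepsilon^{-1}\!\int\psi\,dr\Big)\delta(r)\Big\|_{-1}\le C\varepsilon^{1/2}\|k\|_{C^1}.\tag{3.4}$$
In particular $k\,zp=O(\varepsilon^{3/2})$ in $H^{-1}$, because $zp$ is odd.

### 3.2 Step 2: the fast and the slow linear problem

Let $L_0=-\varepsilon\Delta_{g_*}+\varepsilon^{-1}\Psi''(Q)$. It commutes with $\Pi$ up to an exponentially small operator. For $R\perp p$ we always write $\nu=\Pi L_0R$.

**Lemma 3.6.** *Let $R\perp p$. For $\gamma'\in\{g_*,\bar\gamma\}$,*
$$\int\big(\varepsilon|\nabla R|_{\gamma'}^2+\varepsilon^{-1}\Psi''(Q)R^2\big)dV_{\gamma'}\ge c\|R\|_\varepsilon^2 .\tag{3.5}$$
*Moreover,*
$$\varepsilon^{-1/2}\|\nu|_\Sigma\|+\varepsilon^{-2}\|\varpi R\|+\varepsilon^{-1}\|R\|_{H^1}+\|R\|_{H^2}+\varepsilon\|R\|_{H^3}\le C\|\nu\|_{H^1},\tag{3.6}$$
*and (3.6) also holds for the conormal norms.*

*Proof.* Localize by a fixed quadratic partition of unity. For $|r|\ge r_1$ we have $\Psi''(Q)=4$. Near $\Sigma$, multiply $R$ by the square root of the volume density. This changes the form and the constraint by relative errors $O(\varepsilon)$. The gap in (3.3), applied on each fiber, bounds the form below by $c\varepsilon^{-1}\|R\|^2$. Combining this with $\Psi''\ge-2$ gives (3.5). In particular, $\|R\|\le C\varepsilon\|\nu\|$.

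Since $\nu\perp p$,
$$|\nu(y,r)|\le C(\varepsilon+|r|)^{1/2}\|\partial_r\nu(y,\cdot)\|.$$
This bounds $\nu|_\Sigma$ and gives $\|\varpi\nu\|\le C\varepsilon\|\nu\|_{H^1}$.

Let $R_1=\varepsilon(4-\varepsilon^2\Delta_{g_*})^{-1}\nu$. By the spectral theorem, $\|R_1-\varepsilon\nu/4\|\le C\varepsilon^2\|\nu\|_{H^1}$. Hence $\|\varpi R_1\|$ and $\|(1-\Pi)R_1\|$ obey the same bound. Now
$$\Pi L_0(R-\Pi R_1)=\varepsilon^{-1}\Pi(4-\Psi''(Q))R_1,\qquad|4-\Psi''(Q)|\le C\varpi^2 .$$
Therefore $\|R-\Pi R_1\|$, and with it $\|\varpi R\|$, is at most $C\varepsilon^2\|\nu\|_{H^1}$.

Next write $(4-\varepsilon^2\Delta_{g_*})R=\varepsilon\nu+(4-\Psi''(Q))R$. The $L^2$ norm of the last term is at most $C\varepsilon^2\|\nu\|_{H^1}$, so $\|R\|_{H^1}\le C\varepsilon\|\nu\|_{H^1}$. The whole right-hand side then has $H^1$ norm at most $C\varepsilon\|\nu\|_{H^1}$, and elliptic regularity gives (3.6).

Finally, $[Z^\alpha,L_0]R\perp p$, and its $H^1$ norm is at most $C\varepsilon\sum_{|\alpha'|<|\alpha|}\|Z^{\alpha'}R\|_{H^3}$. Induction gives the conormal version. ∎

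We say that **$R$ has size $\theta$** if $R\perp p$, $R(0)=0$, and
$$\nu=O(\theta)\text{ in }H^1,\qquad\partial_tR=O(\varepsilon^{-1/2}\theta)\text{ in }H^{-1}.$$
By (3.6), $R=O(\varepsilon\theta)$ in $H^1$ and in $L^\infty$. Applying (3.2) to $\|Z^\alpha R\|_{H^1}^2$ shows that $R=O_\infty(\varepsilon^{1/2}\theta)$ in the same spaces.

Let $\mathcal A=j^{-1}\Delta_{\gamma_0}j$.

**Lemma 3.7 (Fast problem).** *If $F=O(\theta)$ in $H^{-1}$, there is a unique $R$ of size $\theta$ such that $\partial_tR-\mathcal A\nu-F$ annihilates $\mathcal V=\Pi H^1$.*

*Proof.* The form
$$-\langle\mathcal A\nu,\zeta\rangle=\int\gamma_0(\nabla(j\nu),\nabla(j\zeta))\,dV_{\gamma_0}$$
is symmetric and bounded. It is coercive on $\mathcal V$ by Poincaré's inequality, since $j\nu$ has mean zero for the weight $p/j\ge0$. Its bounds and its modulus of continuity in $t$ do not depend on $\varepsilon$.

By (3.5), $R=\mathsf K\nu$ with $\mathsf K$ bounded, positive and self-adjoint on $\Pi L^2$. Lions' theorem gives a unique solution $\nu\in L^2_t\mathcal V$.

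If the form is frozen in time, (F1) applies on $\mathcal V$ with $T=(-\mathcal A)^{-1}\mathsf K$ and gives $\|\nu\|_{L^\ell_tH^1}\le C\|F\|_{L^\ell_tH^{-1}}$. By a Neumann series, the same holds on time intervals of a fixed small length. To pass from one interval to the next, multiply by a cutoff in time. Its derivative produces a term $\mathsf K\nu$ supported in the previous interval, which is already controlled. This proves the estimate on $[0,\tau_\varepsilon]$.

The function $Z^\alpha R$ solves the same problem with right-hand side
$$Z^\alpha F+[Z^\alpha,\mathcal A]\nu+\mathcal A[Z^\alpha,L_0]R .$$
By Lemma 3.6, the commutators are bounded in $H^{-1}$ by conormal norms of $\nu$ of lower order. Difference quotients along the flows of the $Z$, which preserve the constraint, justify the induction.

Finally, $\langle\partial_tR,\zeta\rangle=\langle\partial_tR,\Pi\zeta\rangle$ and $\|\Pi\zeta\|_{H^1}\le C\varepsilon^{-1/2}\|\zeta\|_{H^1}$. This gives the bound on $\partial_tR$. ∎

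For $F\in H^{-1}$, let $u\in H^1$ solve $\Delta_{\bar\gamma}u=F$ off $\Sigma$ with $u|_\Sigma=0$. Define a function $\mathcal TF$ on $\Sigma$ by
$$F-\Delta_{\bar\gamma}u=(\mathcal TF)\,\delta(r).$$
The fields $Z$ are tangent to $\Sigma$, so we may commute them through this Dirichlet problem. It follows that $\mathcal T$ maps conormal $H^{-1}$ bounds to $C^k(\Sigma)$ bounds, as do its derivatives with respect to $\bar\gamma$. Moreover,
$$\mathcal T(k\delta(r))=k,\qquad\mathcal T\Delta_{\bar\gamma}u=-\Lambda(u|_\Sigma)\quad(u\in H^1),\tag{3.7}$$
where $\Lambda$ is the sum of the two Dirichlet-to-Neumann maps. Define
$$\mathcal M(\bar g,h)=\omega^{-1}\Big[\bar g(b,\bar n)+\tfrac12\big(\Lambda\lambda-\mathcal TS-c_fP|_\Sigma\big)\Big].$$
If $\bar g$ is replaced by $g$, then (3.7) gives $[\partial_n\mu]=\mathcal TS-\Lambda\lambda$ in (1.2). Hence $X\Xi(\Sigma_h)$ solves (1.2) exactly when $\dot h=\mathcal M(g,h)$. In particular, $\mathcal M(g,0)=0$.

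Let $s$ be large. Flatten $\Sigma_h$ by a shift in $r$ and apply elliptic regularity and the implicit function theorem on each side. This shows that $\Lambda:H^{s+1}\to H^s$ and $\mathcal TS\in H^s$ depend smoothly on $h\in H^{s+2}$. Since $\lambda$ is quasilinear in $h$,
$$\mathcal M':=D_h\mathcal M(g,0)=\tfrac1{3\omega}\Lambda\,\omega\Delta_\Sigma+(\text{a bounded operator }H^{s+2}\to H^s),$$
where $\Delta_\Sigma$ refers to $g$. By (F2) and Gårding's inequality,
$$\langle\mathcal M'k,k\rangle_{H^s}\le-c\|k\|_{H^{s+3/2}}^2+C\|k\|_{H^s}^2 .\tag{3.8}$$

Let $\mathcal X(\theta)$ be the class of functions $u=O(\varepsilon^{-1/2}\theta)$ of the form
$$u=\dot u_1+u_2,\qquad u_1(0)=0,\quad u_1=O(\varepsilon\theta),\quad u_2=O(\varepsilon^{1/4}\theta).$$
We use this class on $\Sigma$ and in $H^{-1}$. If a family of linear operators satisfies $\mathcal B=O(a)$ and $\dot{\mathcal B}=O(\varepsilon^{-3/4}a)$, then the identity $\mathcal Bu=\partial_t(\mathcal Bu_1)-\dot{\mathcal B}u_1+\mathcal Bu_2$ shows
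$$\mathcal B\,\mathcal X(\theta)\subset\mathcal X(a\theta).\tag{3.9}$$
We say that **$h$ has size $\theta$** if $h(0)=0$ and $\dot h\in\mathcal X(\theta)$. By (3.2), this implies $h=O_\infty(\varepsilon^{1/4}\theta)$.

**Lemma 3.8 (Slow problem).** *If $u\in\mathcal X(\theta)$, the solution of $\dot h-\mathcal M'h=u$, $h(0)=0$, has size $\theta$.*

*Proof.* The function $h-u_1$ solves the same equation with right-hand side $u_2+\mathcal M'u_1=O(\varepsilon^{1/4}\theta)$. By (3.8) and Gronwall's lemma, $h=O(\varepsilon^{1/4}\theta)$. Hence $\dot h=\dot u_1+(u_2+\mathcal M'h)\in\mathcal X(\theta)$. ∎

### 3.3 Step 3: approximate solutions of arbitrary order

Let $(h,R)$ have size $1$. Put $w=\gamma^{rr}-1$ and $\hat w=\hat\gamma^{rr}|_\Sigma-1$, and define
$$U=Q+\tfrac\varepsilon4\lambda\chi_0-\tfrac12\hat w\,zp,\qquad W=U+jR .$$
The last term of $U$ follows the rapid stretching of the layer.

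Let $\kappa(t)$ be a control with $|\kappa|\le\varepsilon$, to be chosen in Step 5. The residual is
$$\mathcal R=\partial_tW+\beta\cdot\nabla W-\Delta_\gamma\mu[W]-S-\kappa-\varepsilon^{-1}Pf(W).$$

**Proposition 3.9.** *For every $K$ there is a pair $(h,R)$ of size $1$ such that $\mathcal R=O(\varepsilon^K)$ in $H^{-1}$. It satisfies $\mu[W]=O(1)$ in $H^1$. The bounds are uniform in $\kappa$, and the pair at time $t$ depends only on the data up to time $t$.*

*Proof.* Call an expression $\mathbf O(a)$ if the following three bounds hold at every pair of size $1$:

- the expression is $O(a)$;
- its variation in a direction $R'$ of size $\theta$ is $O(a\theta)$;
- its variation in a direction $h'$ of size $\theta$ is $O(\varepsilon^{1/4}a\theta)$.

These bounds multiply, by Hölder's inequality in time. Smooth functions of $h$ and the data are $\mathbf O(1)$. Those depending only on $(\bar g,h)$ have time derivative $\mathbf O(\varepsilon^{-3/4})$, and likewise $\beta=\mathbf O(\varepsilon^{-3/4})$. On $|r|\le4r_1$, (3.1) gives
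$$\gamma-\bar\gamma,\ w,\ \hat w=\mathbf O(\varepsilon^{3/4}),\qquad w|_\Sigma-\hat w=\mathbf O(\varepsilon^{3/2}),\qquad\partial_t\hat w=\mathbf O(\varepsilon^{-3/2}).$$
With (3.4), it follows that
$$\begin{gathered}W-Q=\mathbf O(\varepsilon^{3/4})\text{ in }L^\infty,\qquad W-Q=\mathbf O(\varepsilon)\text{ in }L^2,\\ W-Q=O_\infty(\varepsilon^{1/2})\text{ in }L^\infty,\qquad\partial_tU=\mathbf O(1)\text{ in }H^{-1}.\end{gathered}\tag{3.10}$$

**(i) The chemical potential.** Write $\mu[W]=\lambda\chi_0+\mu_1+j\nu+\mu_2$, where $\mu_1=\mu[U]-\lambda\chi_0$. Put $u=U-Q$. On $|r|\le4r_1$, (3.3) gives
$$\mu_1=\varepsilon^{-1}(\hat w-w)q''-(\Delta_\gamma r+\tfrac32\lambda)q'-\varepsilon(\Delta_\gamma-\partial_r^2)u+\varepsilon^{-1}(6Qu^2+2u^3).$$
Outside this region, $\mu_1$ is smooth and $\mathbf O(\varepsilon)$.

Expand the coefficients at $r=0$ and use $r=\varepsilon z$. Each term is then either a coefficient $\mathbf O(\varepsilon^{1/2})$ times an exponentially decaying function of $z$, or a coefficient $\mathbf O(\varepsilon)$ times a polynomial in $Q$. Hence
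$$\mu_1=\mathbf O(\varepsilon^{1/2})\text{ in }L^\infty,\qquad\mu_1=\mathbf O(1)\text{ in }H^1 .$$
Next,
$$\mu_2=-\varepsilon(\Delta_\gamma j-j\Delta_{g_*})R+\varepsilon^{-1}(\Psi''(U)-\Psi''(Q))jR+\varepsilon^{-1}(6Uj^2R^2+2j^3R^3).$$
The first operator is $jw\partial_r^2$ near $\Sigma$, plus terms of the form $\nabla Z$ and terms of lower order. By (3.6), the first summand is $\mathbf O(\varepsilon^{3/4})$ in $H^1$.

The factor $\Psi''(U)-\Psi''(Q)$ is $\mathbf O(\varepsilon^{3/4})$, and its gradient is bounded by $\varepsilon^{-1/4}\varpi+\varepsilon$ times a factor $\mathbf O(1)$. So (3.6) gives the same bound for the second summand. The third is $\mathbf O(\varepsilon)$, since $R=\mathbf O(\varepsilon)$ in $L^\infty$.

Together with the trace bound in (3.6), this yields
$$\mu_2=\mathbf O(\varepsilon^{3/4})\text{ in }H^1,\qquad\mu=\mathbf O(1)\text{ in }H^1,\qquad\mu|_\Sigma-\lambda=\mathbf O(\varepsilon^{1/2}).\tag{3.11}$$

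**(ii) The residual.** We have
$$\mathcal R=\partial_t(W-Q)+v\,\partial_rQ-\Delta_\gamma\mu-S-\varepsilon^{-1}Pf(Q)+\mathcal R_1,$$
$$\mathcal R_1=(\beta^r-v)\partial_rQ+\beta\cdot\nabla(W-Q)-\varepsilon^{-1}P(f(W)-f(Q))-\kappa .$$
The function $r\partial_rQ$ has $L^1_r$ norm $O(\varepsilon)$, and $f(W)-f(Q)$ is supported in $|r|\le C\varepsilon$. By (3.10), $\mathcal R_1=\mathbf O(\varepsilon^{1/4})$ in $H^{-1}$.

**(iii) The fast equation.** We can write $j^{-1}\mathcal R=\partial_tR-\mathcal A\nu-F+(v/j|_\Sigma)\,\partial_rQ$, where
$$\begin{aligned}jF={}&\big[\Delta_\gamma(\lambda\chi_0+\mu_1)-\partial_tU+S+\varepsilon^{-1}Pf(Q)\big]+(\Delta_\gamma-\Delta_{\gamma_0})(j\nu)\\&+\big[\Delta_\gamma\mu_2-(\partial_tj)R-(1-j/j|_\Sigma)\,v\,\partial_rQ-\mathcal R_1\big].\end{aligned}$$
The first bracket is $\mathbf O(1)$ in $H^{-1}$ and does not depend on $R$. The second bracket is $\mathbf O(\varepsilon^{1/4})$. In the middle term, $\gamma-\gamma_0=O(\varepsilon^{1/4})$, and its variation is $O(\varepsilon^{1/4}\theta)$. Therefore, in $H^{-1}$,
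$$F=O(1),\qquad D_hF[h']=O(\varepsilon^{1/4}\theta),\qquad D_RF[R']=O(\varepsilon^{1/4}\theta).\tag{3.12}$$

**(iv) The slow equation.** Put $\mathcal Bk=\mathcal T(k\partial_rQ)-2k$. By (3.4), $\mathcal B=\mathbf O(\varepsilon^{1/2})$ and $\dot{\mathcal B}=\mathbf O(\varepsilon^{-1/4})$. Apply $\mathcal T$ to (ii), and use (3.4), (3.7) and (3.11). This gives
$$\begin{aligned}\mathfrak s&:=\dot h-\mathcal M'h+\tfrac1{2\omega}\mathcal T\mathcal R\\&\phantom{:}=\big[\mathcal M(\bar g,h)-\mathcal M'h\big]+\tfrac1{2\omega}\big[\mathcal T\partial_t(W-Q)-\mathcal B(\omega\dot h)\big]+\mathbf O(\varepsilon^{1/4}).\end{aligned}$$
Since $\mathcal M(g,0)=0$, Taylor's formula shows that the first bracket is $\mathbf O(\varepsilon^{1/4})$.

By (3.10), $\partial_t(W-Q)\in\mathcal X(1)$. Its variations in the directions $R'$ and $h'$ lie in $\mathcal X(\theta)$ and $\mathcal X(\varepsilon^{1/4}\theta)$, respectively. The operator $\omega^{-1}\mathcal T$ depends only on $(\bar g,h)$. So (3.9) gives
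$$\mathfrak s\in\mathcal X(1),\qquad D_R\mathfrak s[R']\in\mathcal X(\theta),\qquad D_h\mathfrak s[h']\in\mathcal X(\varepsilon^{1/4}\theta).\tag{3.13}$$

**(v) Iteration.** Start from $(h_0,R_0)=(0,0)$. Let $R_{i+1}$ solve the fast problem with right-hand side $F(h_i,R_i)$. Then let $h_{i+1}$ solve the slow problem with right-hand side $\mathfrak s(h_i,R_{i+1})$.

By Lemmas 3.7 and 3.8 and by (3.12)–(3.13), every iterate has size $1$, and $(h_{i+1}-h_i,R_{i+1}-R_i)$ has size $\varepsilon^{i/4}$. We use only finitely many steps, so the loss of conormal derivatives and the growth of the constants do no harm.

A functional that annihilates $\mathcal V$ has the form $k(y)\partial_rQ$. Hence, at $(h_i,R_i)$,
$$j^{-1}\mathcal R=O(\varepsilon^{i/4})+\mathfrak m(y)\,\partial_rQ,\qquad\mathfrak m=O(\varepsilon^{-1}),$$
$$\mathcal T\mathcal R=2\omega\big(\mathfrak s(h_i,R_i)-\mathfrak s(h_{i-1},R_i)\big)=O(\varepsilon^{i/4-1/2}).$$
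By (3.4), $\mathcal T(j\mathfrak m\partial_rQ)=2j|_\Sigma\mathfrak m+O(\varepsilon^{1/2}a)$ whenever $\mathfrak m=O(a)$. Thus $\mathfrak m=O(a)$ implies $\mathfrak m=O(\varepsilon^{i/4-1/2}+\varepsilon^{1/2}a)$. Repeating this finitely many times gives $\mathcal R=O(\varepsilon^{i/4-1/2})$ in $H^{-1}$. Take $i\ge4K+2$. ∎

### 3.4 Step 4: the linearized operator

Fix $W$ from Proposition 3.9 with $K$ large. Let $\chi(r)$ be a cutoff equal to $1$ for $|r|\le2r_1$ and supported in $|r|\le3r_1$. Write $dV_\gamma=J\,dy\,dr$ and $dV_{\bar\gamma}=\bar J\,dy\,dr$. Define two functions on $\Sigma$:
$$\mathfrak a=\int\chi^2\,\partial_rW\,\partial_r\mu\,J\,dr,\qquad A=\tfrac12\int\chi^2(1-W^2)\,\bar J\,dr .$$
The function $\mathfrak a$ is the large indefinite term mentioned in the introduction.

**Lemma 3.10.** *We have $\mathfrak a=O(\varepsilon^{-1/2})$, $A=O(\varepsilon)$, $A=O_\infty(\varepsilon^{5/6})$ and*
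$$\dot A=\mathfrak a+O(1).$$

*Proof.* The first two bounds follow from (3.6), (3.10) and (3.11).

Multiply the equation for $W$ by $\chi^2\bar JW$ and integrate in $r$. The function $1-W^2$ and its tangential derivatives are $O(\varepsilon)$ in $L^1_r$. Also $\beta$ and $\partial_t\bar J$ are $O(\varepsilon^{-3/4})$. After an integration by parts, the left-hand side is therefore $-\dot A+O(\varepsilon^{1/4})$.

On the right-hand side, the sources and the residual contribute $O(1)$. Moreover, $\Delta_\gamma\mu=\partial_r(\gamma^{rr}\partial_r\mu)+O(1)$ in $L^2$, and $\gamma^{rr}\bar J=J+O(\varepsilon^{3/4})$. Integration by parts shows that the right-hand side is $-\mathfrak a+O(1)$.

The bound $A=O_\infty(\varepsilon^{5/6})$ now follows from (3.2). ∎

From now on, $\mathfrak b=\mathfrak b(t)\ge1$ denotes an adapted function that is $O(1)$ and may change from line to line. It is a polynomial in finitely many of the norms estimated above, each divided by its order of magnitude.

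Call $t$ **good** if all of the finitely many functions $\mathfrak b$ that occur are at most $\varepsilon^{-1/20}$. By Markov's inequality, the set of bad times has measure at most $C_\ell\,\varepsilon^\ell$ for every $\ell$.

Let $L=-\varepsilon\Delta_\gamma+\varepsilon^{-1}\Psi''(W)$, and let $\mathfrak L$ be its bilinear form on $L^2(dV_\gamma)$. Put $\varphi=\chi\partial_rW$. In $L^\infty_yL^2_r$,
$$\varphi-\partial_rQ=O(\varepsilon^{1/4}),\qquad\nabla(\varphi-\partial_rQ)=O(\varepsilon^{-3/4}).\tag{3.14}$$
At a good time, every $e\in H^1$ therefore decomposes uniquely as $e=\eta(y)\varphi+\rho$ with $\rho\perp p$. We set
$$\|e\|_*^2=\|\eta\|_{H^1(\Sigma)}^2+\|\rho\|_\varepsilon^2 .$$
Then $\|e\|_{L^2_yL^1_r}+\varepsilon^{3/2}\|e\|_{H^1}\le C\|e\|_*$.

**Lemma 3.11.** *At good times, for $e,\zeta\in H^1$ and $u\in H^2$,*
$$\mathfrak L(e,e)\ge c\|e\|_*^2-\mathfrak b\|\eta\|^2+\int_\Sigma\mathfrak a\,\eta^2,\tag{3.15}$$
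$$|\mathfrak L(e,\zeta)|\le\mathfrak b\|e\|_*\|\zeta\|_\varepsilon,\tag{3.16}$$
$$\Big|\varepsilon^{-1}\!\int Pf'(W)\,e\,u\,dV_\gamma\Big|\le\mathfrak b\|e\|_*\|u\|_{H^1}+\mathfrak b\|\eta\|\,\|\Delta_\gamma u\|_{L^2_yL^1_r}.\tag{3.17}$$

*Proof.* Integration by parts and differentiation of $\mu[W]$ give
$$\mathfrak L(\eta\varphi,\zeta)=\int\big[\eta\zeta\,L\varphi+\varepsilon\gamma(\nabla\eta,\varphi\nabla\zeta-\zeta\nabla\varphi)\big]dV_\gamma,\qquad L\varphi=\chi\partial_r\mu+\varepsilon[\chi\partial_r,\Delta_\gamma]W .$$
The commutator has order two, so $L\varphi=O(\varepsilon^{-1/2})$ in $L^\infty_yL^2_r$. With (3.14), this proves (3.16).

Take $\zeta=\eta\varphi$. The gradient term becomes $\varepsilon\int\varphi^2|\nabla\eta|_\gamma^2\,dV_\gamma\ge c\|\nabla\eta\|^2$, and $\chi\partial_r\mu$ contributes $\int\mathfrak a\eta^2$. The top-order part of the commutator contributes a coefficient times $\varepsilon\,\partial_r(\partial_rW)^2$. After integration by parts in $r$, it is bounded by $\mathfrak b\|\eta\|^2$, and so are the remaining parts.

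Take $\zeta=\rho$. The first term is at most $\mathfrak b\|\eta\|\|\rho\|_\varepsilon$. In the second term, replace $\gamma$ by $\bar\gamma$ and $\varphi$ by $\partial_rQ$, and freeze the coefficients at $r=0$. The error is at most $\mathfrak b\varepsilon^{3/4}\|e\|_*^2$. What remains vanishes, because $\bar\gamma$ has no mixed components and $\nabla_y\rho\perp p$.

Finally, $\mathfrak L(\rho,\rho)\ge c\|\rho\|_\varepsilon^2$ by (3.5) and (3.10). This proves (3.15).

For (3.17), note that $f'(W)$ is supported in $|r|\le C\varepsilon$. On this set $u$ has $L^2$ norm at most $C\varepsilon^{1/2}\|u\|_{H^1}$, which handles the contribution of $\rho$. For the contribution of $\eta\varphi$, let
$$\psi=\chi\,\varepsilon^{-1}\!\int_{-r_0}^rf(W)\,dr'.$$
Then $\psi$, $\nabla_y\psi$ and $\partial_r^2\psi-\varepsilon^{-1}f'(W)\varphi$ are bounded by $\mathfrak b$. Integrating by parts in $r$ leaves $-\int\eta P\,\partial_r\psi\,\partial_ru\,dV_\gamma$, up to an error $\mathfrak b\|\eta\|\|u\|_{H^1}$. This integral equals
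$$\int(\eta P\psi/\gamma^{rr})\,\Delta_\gamma u\,dV_\gamma$$
up to an error $\mathfrak b\|\eta\|_{H^1}\|u\|_{H^1}$. Here we use that the mixed components of $\gamma$ are $O(\varepsilon^{3/4})$, while $\|\partial_r\psi\|_{L^2_r}\le C\varepsilon^{-1/2}$. This proves (3.17). ∎

### 3.5 Step 5: stability and passage to the limit

*Proof of Theorem 3.4.* Let $\phi_A=W\circ\Theta^{-1}$ and $e=\phi^\varepsilon-\phi_A$. We use the same letter for a function and for its composition with $\Theta$, since all norms involved are equivalent. At $t=0$ we have $\Theta=\mathrm{id}$, $\hat w=0$ and $\lambda=\frac23H$. Hence $\|e(0)\|_{-1}\le2\varepsilon^{K_0}$.

**(i) Choice of the control.** We take $\kappa$ to be $\varepsilon^{-10}\bar e$, truncated at $\pm\varepsilon$. Since $\phi_A$ depends on $\kappa$, this is a fixed point equation.

The functions $F$ and $\mathfrak s$ are affine in $\kappa$. Each bound on a variation in Step 3 is linear in the direction and uses finitely many of its norms. So, for some $\ell<\infty$,
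$$|\bar\phi_A[\kappa](t)-\bar\phi_A[\kappa'](t)|\le C_\varepsilon\|\kappa-\kappa'\|_{L^\ell(0,t)}.$$
The equation is thus of Volterra type, and Picard iteration gives an adapted solution.

**(ii) The modified norm.** Let $N=\varepsilon^{-1/3}$, and let $\pi_N$ project onto the eigenfunctions of the Euclidean Laplacian on $\Sigma$ with frequency at most $N$. Put
$$\eta_1=\tfrac12\int\chi e\,dr,\qquad\eta_2=\pi_N\eta_1,\qquad Y=\tfrac12\int e\,Ge\,dx+\tfrac12\varepsilon^{-9}\bar e^2+\int_\Sigma A\eta_2^2 .$$
Since $\|\eta_2\|\le CN\|e\|_{-1}$, the last term is at most $C\varepsilon^{1/6}\|e\|_{-1}^2$ in absolute value. Hence
$$Y\ge c\big(\|e\|_{-1}^2+\varepsilon^{-9}\bar e^2\big).$$
At good times $\frac12\int\chi\varphi\,dr=1+O(\varepsilon^{3/4})$, and so
$$\|\eta_1-\eta\|\le C\varepsilon^{1/2}\|e\|_*,\qquad\|\eta_2\|_{H^1}\le C\|e\|_* .\tag{3.18}$$
Interpolating $\eta$ between $H^{-1}(\Sigma)$ and $H^1(\Sigma)$ then gives
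$$\|\eta\|^2\le C\|e\|_{-1}\|e\|_*+C\varepsilon^{1/2}\|e\|_*^2 .\tag{3.19}$$
Let $\tau_*$ be the first time at which $Y\ge\varepsilon^{K_0}$, or $\tau_\varepsilon$ if that comes earlier. For $K_0$ large, the truncation of $\kappa$ is inactive before $\tau_*$.

**(iii) Itô's formula.** Put
$$\mathcal D=Le+\varepsilon^{-1}(6We^2+2e^3),\qquad\mathcal G=\varepsilon^{-1}P(f(W+e)-f(W)),\qquad k=\pi_N(A\eta_2),\qquad u=k\chi/J .$$
By Section 2.2, the drift of $Y$ is at most
$$\begin{aligned}&-\int\mathcal De\,dV_\gamma+\bar e\,\overline{\mathcal D}+\int(\mathcal G-\mathcal R)\,Ge\,dV_\gamma+C\|e\|_{-1}^2+\varepsilon\kappa\big(\overline{\mathcal G}-\kappa-\overline{\mathcal R}\big)\\&+\int_\Sigma\dot A\eta_2^2+\int\big[\mathcal D\,\Delta_\gamma u+(\mathcal G-\kappa-\mathcal R-\beta\cdot\nabla e)\,u\big]dV_\gamma .\end{aligned}\tag{3.20}$$
Below, exponents $C$ in powers $\varepsilon^{-C}$ are absolute constants. By inverse inequalities, $\|k\|_{C^3}\le\varepsilon^{-C}\|e\|_{-1}$ at all times.

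*Residual terms.* They contribute at most $Y+\frac\varepsilon8\kappa^2+\mathfrak b\,\varepsilon^{2K-C}$.

*Nonlinear terms.* Let $\ell_0=2+\frac4{d+2}$. Then
$$-6We^3-2e^4\le-e^4+C|e|^{\ell_0},\qquad\|e\|_{L^{\ell_0}}^{\ell_0}\le C\|e\|_{-1}^{\ell_0-2}\|e\|_{H^1}^2 .$$
Every other contribution of the nonlinear parts of $\mathcal D$ and $\mathcal G$ is bounded by $\frac\varepsilon8\kappa^2+\varepsilon^{-C}\|e\|_{-1}(\|e\|_{H^1}^2+\|e\|_{L^4}^4)$. For $K_0$ large, the nonlinear terms therefore total at most
$$\tfrac\varepsilon8\kappa^2+\varepsilon^4\|e\|_{H^1}^2-\|e\|_{L^4}^4\qquad\text{before }\tau_* .$$

*Linear terms at good times.* The key cancellation is between $\int\dot A\eta_2^2$ and the term $-\int\mathfrak a\eta^2$ coming from (3.15). We have
$$\Big|\int\mathfrak a\big((\pi_N\eta)^2-\eta^2\big)\Big|\le C\|\mathfrak a\|_{C^1}\|\eta-\pi_N\eta\|_{H^{-1}}\|\eta\|_{H^1}\le\mathfrak b\,\varepsilon^{1/6}\|e\|_*^2 .$$
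By (3.18), $\|\eta_2-\pi_N\eta\|\le C\varepsilon^{1/2}\|e\|_*$. So Lemma 3.10 gives
$$\int\dot A\eta_2^2-\int\mathfrak a\eta^2\le\mathfrak b\|\eta\|\|e\|_*+\mathfrak b\,\varepsilon^{1/6}\|e\|_*^2 .$$

Next, $\|k\|_{H^s}\le\mathfrak b\,\varepsilon N^{s-1}\|e\|_*$ for $s\ge1$. The linear parts of the last integral in (3.20) are bounded as follows.

- By (3.16), $|\mathfrak L(e,\Delta_\gamma u)|\le\mathfrak b\,\varepsilon^{1/2}N\|e\|_*^2=\mathfrak b\,\varepsilon^{1/6}\|e\|_*^2$.
- By (3.17), the term with $\mathcal G$ is at most $\mathfrak b\,\varepsilon^{2/3}\|e\|_*^2$.
- After integration by parts, the term with $\beta$ is at most $\mathfrak b\,\varepsilon^{-3/4}\|e\|_{L^2_yL^1_r}\|k\|_{H^1}\le\mathfrak b\,\varepsilon^{1/4}\|e\|_*^2$.
- The term with $\kappa$ is at most $\frac\varepsilon8\kappa^2+\mathfrak b\,\varepsilon\|e\|_*^2$.

Now apply (3.17) with the test functions $Ge$ and $1$. The linear part of $\int\mathcal G\,Ge$ is at most $\mathfrak b\|e\|_*(\|e\|_{-1}+\|\eta\|)$, and that of $\varepsilon\kappa\overline{\mathcal G}$ is at most $\frac\varepsilon8\kappa^2+\mathfrak b\,\varepsilon\|e\|_*^2$. Since $\bar e=\varepsilon^{10}\kappa$, the linear part of $\bar e\,\overline{\mathcal D}$ is at most $\frac\varepsilon8\kappa^2+\varepsilon^4\|e\|^2$.

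The multiples of $\kappa^2$ are absorbed by $-\varepsilon\kappa^2$. By (3.15), (3.19) and Young's inequality, the other linear terms total at most
$$-c\|e\|_*^2+\mathfrak b\|e\|_{-1}^2\le-c\,\varepsilon^3\|e\|_{H^1}^2+\mathfrak bY .$$

*Linear terms at bad times.* Here we use only $\mathfrak L(e,e)\ge c\,\varepsilon\|e\|_{H^1}^2-C\varepsilon^{-3}\|e\|_{-1}^2$. Apart from the same multiples of $\kappa^2$, every other linear term is at most $\mathfrak b\,\varepsilon^{-C}\|e\|_{-1}\|e\|_{H^1}$. The total is at most $-c\,\varepsilon\|e\|_{H^1}^2+\mathfrak b\,\varepsilon^{-C}Y$.

**(iv) Conclusion.** We have shown that, before $\tau_*$,
$$dY+\varepsilon^4\big(\|e\|_{H^1}^2+\|e\|_{L^4}^4\big)dt\le\big(\mathfrak b'Y+\mathfrak b\,\varepsilon^{2K-C}\big)dt+dM,\qquad\mathfrak b'=\mathfrak b\,(1+\varepsilon^{-C}\mathbf 1_{\rm bad}),$$
where $M$ is a local martingale. The bad times have measure $O(\varepsilon^\ell)$ for every $\ell$, so $\int_0^{\tau_\varepsilon}\mathfrak b'\,dt\le C$.

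Multiply by $\exp(-\int_0^t\mathfrak b')$, localize, and take $K$ large. This gives
$$\mathbb E\Big[Y(\tau_*)+\varepsilon^4\int_0^{\tau_*}\big(\|e\|_{H^1}^2+\|e\|_{L^4}^4\big)dt\Big]\le C\varepsilon^{2K_0-9}.$$
Fix $K_0$ large enough for the preceding requirements. By Markov's inequality, with probability at least $1-\delta-o(1)$ we have $\tau_*=\tau$ and
$$\sup_{t\le\tau}\|e\|_{-1}^2+\int_0^\tau\big(\|e\|_{H^1}^2+\|e\|_{L^4}^4\big)dt\le C\varepsilon^{K_0}.\tag{3.21}$$

It remains to compare $\phi_A$ with $\phi^0$. By (3.10), $W-\operatorname{sign}r=O_\infty(\varepsilon^{1/2})$ in $L^2$. The region between $\Sigma$ and $\Sigma_h$ has thickness $O_\infty(\varepsilon^{1/4})$. Hence, uniformly in time,
$$\|\phi_A-\phi^0\|_{-1}\le C\varepsilon^{1/4},\qquad\|\phi_A-\phi^0\|\le C\varepsilon^{1/8}.$$
Moreover, (3.10), (3.14) and $\int q'^2=\frac43$ give $\mathcal E_\varepsilon(\phi_A)=\frac43|\Gamma_t|+O(\varepsilon^{1/4})$. Finally,
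$$|\mathcal E_\varepsilon(\phi^\varepsilon)-\mathcal E_\varepsilon(\phi_A)|\le\mathfrak b\,\varepsilon^{-1}\|e\|_{H^1}+C\varepsilon^{-1}\big(\|e\|_{H^1}^2+\|e\|_{L^4}^4\big).$$
Since $\delta$ was arbitrary, these bounds and (3.21) prove the theorem. ∎

### 3.6 Well-posedness of the limit problem

*Proof of Theorem 3.5.* We follow the deterministic approach of [9]. Take $g=X^*g_e$ and $b=0$, and solve $\dot h=\mathcal M(g_t,h)$ with $h(0)=0$.

Stop the data when their Hölder seminorms in time, with a small exponent and with values in a fixed high $C^k$, reach $1$. This stopping time is positive almost surely.

By Step 2, $\mathcal M$ is smooth from a neighborhood of $0$ in $H^{s+3}(\Sigma)$ to $H^s(\Sigma)$, and it is Hölder continuous in time. Its derivative at $h=0$ is an elliptic operator of order three with negative principal symbol, plus a lower-order operator. It therefore generates an analytic semigroup with domain $H^{s+3}$. By (F3) there is a local solution, and it is adapted because the contraction is causal.

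For spatial smoothness we use the parameter trick of [2]. Let $\psi_a$ be a composition of flows of the tangential fields $Z$, with a small vector $a$ of flow times. Then $h\circ\psi_a$ solves the problem whose data are pulled back by $\psi_a$, with the same zero initial value. These data are smooth in $a$, and hence so is $h\circ\psi_a\in C_tH^{s+3}$. Thus $h\in C_tC^\infty$, and the equation gives $h\in C^1_tC^\infty$.

Stopping while $h$ is small, we may take $\Xi_t(y,r)=(y,r+\chi_0(r)h(t,y))$.

Any two smooth solutions are limits of the same $\phi^\varepsilon$ by Theorem 3.4, so they coincide. ∎

## 4 Effect of the noise on the tumor volume

The limit law gives a rigorous counterpart of the faster growth observed numerically in [12].

**Corollary 4.1.** *Let $S=0$, let $P>0$ be constant, let $c_f>0$, and let $E_0$ be a ball of radius $\varrho_0$. Let $\varrho(t)$ be the radius of the Euclidean ball of volume $|E_t|$. Almost surely, for $t\le\tau$,*
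$$\varrho(t)\ge\varrho_0+\tfrac12c_fPt .$$
*The right-hand side is the radius of the noise-free solution. The inequality is strict unless $E_s$ is a ball for every $s\le t$. The diffuse volume $\frac12\int(1+\phi^\varepsilon)\,dx$ converges to $|E_t|$ in probability, uniformly on $[0,\tau]$.*

*Proof.* The flow $X$ preserves volume, and $\int_{\Gamma_t}[\partial_n\mu]=0$. Hence
$$\frac d{dt}|E_t|=\tfrac12c_fP\,|\Gamma_t| .$$
The set $E_t$ is isotopic to a ball, so it lifts to a bounded domain in $\mathbb R^d$. The isoperimetric inequality gives $\dot\varrho\ge\frac12c_fP$, with equality only for balls.

Without noise, a ball has constant $\mu$ and therefore expands at speed $\frac12c_fP$. The last assertion follows from Theorem 3.4. ∎

The noise itself adds no mass. It enlarges the boundary, which is where proliferation takes place.
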